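\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\tB}{\tilde B}
\DeclareMathOperator{\dlog}{dlog}
\DeclareMathOperator{\Res}{Res}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title[Cohomology vanishing for acyclic cluster varieties]
{Cohomology vanishing for acyclic cluster varieties \\ via an affine bundle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Lam and Speyer proved that the mixed Hodge groups $H^{k,(s,s)}$ of a $d$-dimensional acyclic cluster variety of really full rank vanish unless $\max(\frac23 k,2k-d)\le s\le k$. We give a short proof. If principal coefficients are added and allowed to vanish, the exchange relations define a bundle of affine spaces over the complement of a coordinate subspace arrangement, and both lower bounds follow from the Gysin sequence. We also show that the groups with $s=\frac23 k$ are spanned by products of edge classes.
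\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $\tB$ be an $(n+m)\times n$ integer matrix whose first $n$ rows form a skew-symmetric matrix, and let $\cA=\cA(\tB)$ be its cluster variety, of dimension $d=n+m$. The quiver of $\tB$ has vertex set $[n]=\{1,\ldots,n\}$, with an arrow $i\to j$ when $\tB_{ij}>0$. One calls $\cA$ \emph{acyclic} if the seed can be chosen so that this quiver has no oriented cycle, and \emph{of really full rank} if the rows of $\tB$ generate the group $\ZZ^n$. The second condition does not depend on the seed.

Lam and Speyer studied the mixed Hodge structure on $H^*(\cA)=H^*(\cA,\CC)$ in \cite{LS1,LS2}. The purpose of this paper is to give a short proof of the vanishing theorem of \cite{LS2}.

\subsection{Main results}
Write $H^{k,(s,t)}$ for the summand of type $(s,t)$ in the Deligne splitting of $H^k$.

\begin{theorem}[{\cite[Theorem 1.3]{LS2}}]\label{thm:main}
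For a $d$-dimensional acyclic cluster variety $\cA$ of really full rank, the group $H^{k,(s,t)}(\cA)$ can be nonzero only if
\[
s=t,\qquad 0\le k\le d,\qquad\text{and}\qquad \max(\tfrac23k,\,2k-d)\le s\le k .
\]
\end{theorem}

The proof is in Sections~\ref{sec:background}--\ref{sec:family}. It uses the presentation of an acyclic cluster algebra by its exchange relations, and the general facts about mixed Hodge structures listed in Section~\ref{sec:MH}. It uses no result of \cite{LS1,LS2}.

Each edge of the quiver determines an \emph{edge class} in $H^{3,(2,2)}(\cA)$. In Section~\ref{sec:edge}, we go through the proof a second time to obtain the following statement, which confirms an expectation in \cite[Section 7.4]{LS2}.

\begin{theorem}\label{thm:edge}
For $\cA$ as in Theorem~\ref{thm:main} and $p\ge0$, the group $H^{3p,(2p,2p)}(\cA)$ is spanned by cup products of $p$ edge classes.
\end{theorem}

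\subsection{The affine bundle}
The variety $\cA$ has equations $x_jx_j'=P_j(x)+Q_j(x)$, for certain monomials $P_j$ and $Q_j$. We consider the larger variety $\cY$ with equations
\[
x_jx'_j=y_jP_j(x)+Q_j(x),
\]
where $y_1,\ldots,y_n$ are new variables that may vanish. For fixed $x$, these equations are linear in $(x',y)$. As a result, $\cY$ is a bundle of affine spaces over the complement of the codimension two subspaces $\{x_a=x_b=0\}$, one for each arrow $a\to b$. On the other hand, the part of $\cY$ where all $y_j\ne0$ is $\cA\times(\CC^*)^n$. Thus, up to affine bundles and torus factors, we reach $\cA$ from an affine space by removing smooth subvarieties of codimension one or two. The Gysin sequence shows that each removal preserves the desired inequalities.

\subsection{Earlier work}
The proof in \cite{LS2} starts from a cluster torus and adds the strata on which some $x_j$ vanish. The terms of the resulting spectral sequence do not satisfy the bound $s\ge\frac23k$, so the bound has to come from cancellation. Lam and Speyer find this cancellation by computing the differential in explicit bases, filtering the complex, and identifying the graded pieces with cochains on independence complexes. They deduce $s\ge 2k-d$ from the curious Lefschetz theorem of \cite{LS1}. In our proof every term already satisfies both bounds, so no map on cohomology has to be computed. Their complex also determines the dimensions of the nonzero groups, and we do not reprove that finer result. Stratifications by the vanishing of cluster variables have since been used by Hlavinka \cite{Hla1}, who proves $H^{2i,(i,i)}=0$ for $i>0$ for a larger class of cluster varieties, and by Liu and Liu \cite{LL}.

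Several of our ingredients are known. The $y_j$ are the principal coefficients of Fomin and Zelevinsky \cite{FZ}. Allowing them to vanish is a construction of Gross, Hacking, Keel and Kontsevich \cite{GHKK}, and Chapoton \cite{Cha} studied similar families for trees. Proposition~\ref{prop:trivial} is a form of \cite[Proposition 5.11]{LS1}, and the first paragraph of the proof of Proposition~\ref{prop:bundle} is Muller's argument \cite[Corollary 5.4]{Mul}. The bundle itself is an instance of Jouanolou's device \cite{Jou}. Its base is the toric variety from which Hlavinka \cite{Hla2} constructs $\cA$ by affine blowups, and the cohomology of this base is well understood (Remark~\ref{rem:Hochster}). Our contribution is to use the bundle to carry the bounds from the base to $\cA$.

\section{Cluster varieties and mixed Hodge structures}\label{sec:background}

\subsection{Acyclic cluster varieties}
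Fix a seed whose quiver is acyclic, with matrix $\tB$. Let $\Gamma$ be the undirected graph on $[n]$ underlying the quiver. The variables $x_1,\ldots,x_n$ are mutable, while $x_{n+1},\ldots,x_d$ are frozen and inverted. For $j\in[n]$, put
\[
P_j(x)=\prod_{i\,:\,\tB_{ij}>0}x_i^{\tB_{ij}},\qquad
Q_j(x)=\prod_{i\,:\,\tB_{ij}<0}x_i^{-\tB_{ij}} .
\]
A mutable variable $x_i$ occurs in $P_j$ exactly when $i\to j$, and in $Q_j$ exactly when $j\to i$. The reader may take the following presentation as the definition of $\cA$.

\begin{theorem}[{\cite[Theorem 1.20 and Corollary 1.21]{BFZ}}]\label{thm:BFZ}
The cluster variety $\cA$ is the variety of pairs $x\in\CC^n\times(\CC^*)^m$, $x'\in\CC^n$ such that $x_jx_j'=P_j(x)+Q_j(x)$ for all $j\in[n]$.
\end{theorem}

\subsection{The Gysin sequence}\label{sec:MH}
We use the following standard facts about a smooth complex variety $X$; see \cite{Del,Fuj,PS}. The Deligne splitting $H^k(X)=\bigoplus_{s,t}H^{k,(s,t)}(X)$ is compatible with pullbacks, cup products and the K\"unneth formula. The group $H^0(X)$ has type $(0,0)$, and $H^1(\CC^*)$ has type $(1,1)$. If $Z\subset X$ is a smooth closed subvariety of pure codimension $c$, then the Gysin sequence gives exact sequences
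\begin{equation}\label{eq:Gysin}
H^{k,(s,t)}(X)\longrightarrow H^{k,(s,t)}(X\setminus Z)\xrightarrow{\ \Res\ }H^{k+1-2c,\,(s-c,\,t-c)}(Z).
\end{equation}

\subsection{Bounded varieties}
Call a smooth variety $X$ \emph{$r$-bounded} if $H^{k,(s,t)}(X)\neq0$ implies that $s=t$ and
\begin{equation}\label{eq:bounded}
0\le 2(k-s)\le\min(s,\,r-s).
\end{equation}
The condition becomes weaker as $r$ increases. The inequalities \eqref{eq:bounded} can be rewritten as $\max(\frac23k,2k-r)\le s\le k$, and they force $0\le k\le r$. So Theorem~\ref{thm:main} says exactly that $\cA$ is $d$-bounded.

\begin{lemma}\label{lem:torus}
A smooth variety $X$ is $r$-bounded if and only if $X\times\CC^*$ is $(r+1)$-bounded.
\end{lemma}

\begin{proof}
By the K\"unneth formula, the degrees occurring in $H^*(X\times\CC^*)$ are $(k,(s,t))$ and $(k+1,(s+1,t+1))$, where $(k,(s,t))$ runs over those occurring in $H^*(X)$. Both of these satisfy the condition for $r+1$ if and only if $s=t$ and
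\[
0\le 2(k-s)\le\min(s,\ r+1-s,\ s+1,\ r-s)=\min(s,\,r-s).\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:remove}
Let $X$ be $r$-bounded and let $Z\subset X$ be a smooth closed subvariety. Then $X\setminus Z$ is $r$-bounded in each of the following cases:
\begin{enumerate}
\item $Z$ has pure codimension one and is $(r-1)$-bounded;
\item $Z$ has pure codimension two and is $(r-4)$-bounded.
\end{enumerate}
\end{lemma}

\begin{proof}
If the middle term of \eqref{eq:Gysin} is nonzero, then so is one of the outer terms. If the left term is nonzero, we are done. If the right term is nonzero, then $s=t$ and
\begin{align*}
0&\le 2(k-s)\le\min(s-1,\ r-s)&&\text{in case (1),}\\
0&\le 2(k-s)-2\le\min(s-2,\ r-s-2)&&\text{in case (2).}
\end{align*}
Each line implies \eqref{eq:bounded}.
\end{proof}

\section{The subspace arrangement of a graph}\label{sec:arrangement}

For a finite simple graph $G$ with vertex set $V$, define
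\[
U(G)=\{x\in\CC^V \mid (x_a,x_b)\ne(0,0)\text{ for every edge }\{a,b\}\text{ of }G\}.
\]

\begin{proposition}\label{prop:graph}
If $G$ has $n$ vertices, then $U(G)$ is $2n$-bounded.
\end{proposition}

\begin{proof}
We use induction on the number of edges. If there are none, then $U(G)=\CC^n$ and the claim is clear. Otherwise, let $G-e$ be obtained by deleting one edge $e=\{a,b\}$ and keeping all the vertices. Then
\[
U(G)=U(G-e)\setminus Z,\qquad\text{where}\qquad Z=U(G-e)\cap\{x_a=x_b=0\}
\]
is smooth and closed of codimension two. Let $N$ be the set of vertices other than $a$ and $b$ that are adjacent to $a$ or to $b$, and let $G'$ be the subgraph induced on $V\setminus(N\cup\{a,b\})$. On $Z$, the coordinates indexed by $N$ are nonzero, and the only other conditions come from the edges of $G'$. Thus
\begin{equation}\label{eq:Z}
Z\cong U(G')\times(\CC^*)^{N}.
\end{equation}
By induction and Lemma~\ref{lem:torus}, the variety $Z$ is $r$-bounded for $r=2(n-2-|N|)+|N|\le 2n-4$. Also by induction, $U(G-e)$ is $2n$-bounded. Now apply Lemma~\ref{lem:remove}(2).
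\end{proof}

\begin{remark}\label{rem:Hochster}
Hochster's formula, together with the known mixed Hodge structure on coordinate arrangement complements \cite{BP,Eli,And}, gives
\[
H^{k,(s,s)}(U(G))\cong\bigoplus_{F\subseteq V,\ |F|=s}\widetilde H^{k-s-1}(\cI(G_F)),
\]
where $\cI(G_F)$ is the independence complex of the subgraph induced on $F$. So Proposition~\ref{prop:graph} is a geometric version of the bound of Marietti and Testa \cite[Theorem 7.1]{MT} used in \cite{LS2}. We will not need this formula.
\end{remark}

\section{Letting the coefficients vanish}\label{sec:family}

Let $\cY$ be the variety of triples $x\in\CC^n\times(\CC^*)^m$, $x'\in\CC^n$, $y\in\CC^n$ such that
\begin{equation}\label{eq:Y}
x_jx_j'=y_jP_j(x)+Q_j(x)\qquad\text{for all }j\in[n].
\end{equation}
For disjoint subsets $D,S\subseteq[n]$, let $\cY(D,S)\subseteq\cY$ be the locus where $y_j=0$ for $j\in D$ and $y_j\ne0$ for $j\in S$. The remaining $y_j$ are unrestricted.

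\subsection{The bundle structure}
Let $U_D$ be the open subset of $U(\Gamma)\times(\CC^*)^m$ on which $x_j\neq0$ for all $j\in D$. Writing $\Gamma\setminus D$ for the subgraph induced on $[n]\setminus D$, we have
\begin{equation}\label{eq:UD}
U_D\cong U(\Gamma\setminus D)\times(\CC^*)^{m+|D|}.
\end{equation}

\begin{proposition}\label{prop:bundle}
The projection $(x,x',y)\mapsto x$ makes $\cY(D,\emptyset)$ a Zariski locally trivial bundle over $U_D$ with fiber $\CC^{n-|D|}$. In particular, $\cY(D,\emptyset)$ and its open subsets $\cY(D,S)$ are smooth of pure dimension $d+n-|D|$.
\end{proposition}

\begin{proof}
We first show that $x\in U_\emptyset$ at every point of $\cY$. Suppose that $x_a=x_b=0$ for an arrow $a\to b$. Beginning with this arrow, follow arrows to vertices at which $x$ vanishes for as long as possible. Since the quiver is acyclic, the walk stops at some vertex $j$. We have $x_j=0$, and $P_j(x)=0$ because of the last arrow used, but $Q_j(x)\ne0$ because the walk cannot be continued. This contradicts \eqref{eq:Y}.

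Now let $x\in U_\emptyset$. The monomials $P_j$ and $Q_j$ involve only frozen variables and neighbors of $j$, so both are nonzero whenever $x_j=0$. Of the coordinates $(x',y)$, the $j$-th equation involves only $x_j'$ and $y_j$, so we may solve the equations separately.

For $j\in D$, the equation reads $x_jx_j'=Q_j(x)$. It has no solution when $x_j=0$, and it determines $x'_j=Q_j(x)/x_j$ otherwise. For $j\notin D$, we can solve for $x_j'$, with $y_j$ free, on the open set $\{x_j\ne0\}$. We can solve for $y_j$, with $x_j'$ free, on the open set $\{P_j\neq0\}$. These two sets cover $U_\emptyset$. Hence the image of $\cY(D,\emptyset)$ is $U_D$, and locally over $U_D$ there is exactly one free coordinate for each $j\notin D$.
\end{proof}

\subsection{Nonzero coefficients}
The rank hypothesis is used only in the next statement.

\begin{proposition}\label{prop:trivial}
If $\tB$ has really full rank, then $\cY(\emptyset,[n])\cong\cA\times(\CC^*)^n$.
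\end{proposition}

\begin{proof}
Since the rows of $\tB$ generate $\ZZ^n$, there is an $n\times d$ integer matrix $C$ with $C\tB=\mathrm{Id}_n$. For $y\in(\CC^*)^n$, define $\lambda\in(\CC^*)^d$ by $\lambda_i=\prod_\ell y_\ell^{C_{\ell i}}$. Then $P_j(\lambda)/Q_j(\lambda)=\prod_i\lambda_i^{\tB_{ij}}=y_j$. Keeping $y$ fixed, make the invertible change of variables
\[
u_i=\lambda_ix_i\quad(i\in[d]),\qquad u'_j=\lambda_j^{-1}Q_j(\lambda)\,x_j'\quad(j\in[n]).
\]
Since $P_j$ and $Q_j$ are monomials,
\[
u_ju_j'-P_j(u)-Q_j(u)=Q_j(\lambda)\bigl(x_jx_j'-y_jP_j(x)-Q_j(x)\bigr).
\]
So, by Theorem~\ref{thm:BFZ}, we have $(x,x',y)\in\cY$ if and only if $(u,u')\in\cA$.
\end{proof}

\subsection{Cohomology vanishing}

\begin{proposition}\label{prop:Ybounded}
For all disjoint $D,S\subseteq[n]$, the variety $\cY(D,S)$ is $(d+n-|D|)$-bounded.
\end{proposition}

\begin{proof}
We use induction on $|S|$, for all $D$ at once. The bundle of Proposition~\ref{prop:bundle} has contractible fibers, so pullback identifies the mixed Hodge groups of $U_D$ and $\cY(D,\emptyset)$. By \eqref{eq:UD}, Proposition~\ref{prop:graph} and Lemma~\ref{lem:torus}, the variety $U_D$ is $r$-bounded for
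\[
r=2(n-|D|)+m+|D|=d+n-|D|.
\]
This settles the case $S=\emptyset$. For $j\notin D\cup S$, we have
\begin{equation}\label{eq:step}
\cY(D,S\cup\{j\})=\cY(D,S)\setminus\cY(D\cup\{j\},S).
\end{equation}
The closed subvariety being removed is smooth of codimension one, by Proposition~\ref{prop:bundle}. So Lemma~\ref{lem:remove}(1) gives the inductive step.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Propositions~\ref{prop:trivial} and~\ref{prop:Ybounded}, the variety $\cA\times(\CC^*)^n$ is smooth and $(d+n)$-bounded. Hence $\cA$ is smooth, and it is $d$-bounded by $n$ applications of Lemma~\ref{lem:torus}.
\end{proof}

\begin{remark}
Theorem~\ref{thm:BFZ} also holds for skew-symmetrizable seeds. Elsewhere we used skew-symmetry only to know that $\tB_{ij}>0$ if and only if $\tB_{ji}<0$, for $i,j\in[n]$. So the proof applies unchanged in the skew-symmetrizable case.
\end{remark}

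\section{Products of edge classes}\label{sec:edge}

The group $H^3(\CC^2\setminus\{0\})$ is one-dimensional of type $(2,2)$. A generator $\epsilon$ is the Mayer--Vietoris coboundary of $\dlog x_1\wedge\dlog x_2$ for the cover by $\{x_1\neq0\}$ and $\{x_2\ne0\}$. For an edge $\{a,b\}$, let $\epsilon_{ab}$ be the pullback of $\epsilon$ along $(x_a,x_b)$. This makes sense on $U(G)$, on $\cY$ and on $\cA$. By naturality of the Mayer--Vietoris sequence, on $\cA$ it is the edge class of \cite[Section 2.3]{LS2}.

\begin{proof}[Proof of Theorem~\ref{thm:edge}]
Abbreviate $R^p(X)=H^{3p,(2p,2p)}(X)$. If $X$ is $r$-bounded for some $r$, then \eqref{eq:bounded} gives
\begin{equation}\label{eq:below}
H^{3p-1,(2p-1,2p-1)}(X)=0,
\end{equation}
and hence $R^p(X\times\CC^*)=R^p(X)$ by the K\"unneth formula.

We first show that $R^p(U(G))$ is spanned by products of $p$ edge classes, by induction on the number of edges of $G$. This is clear if $p=0$ or if there are no edges. Otherwise, in the notation of the proof of Proposition~\ref{prop:graph}, the sequence \eqref{eq:Gysin} reads
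\[
R^p(U(G-e))\longrightarrow R^p(U(G))\xrightarrow{\ \Res\ }R^{p-1}(Z).
\]
By \eqref{eq:Z} and induction, $R^{p-1}(Z)=R^{p-1}(U(G'))$ is spanned by products of edge classes of $G'$. Each of these is the restriction to $Z$ of the corresponding product $\eta$ on $U(G-e)$. The map $(x_a,x_b):U(G-e)\to\CC^2$ is a submersion with zero fiber $Z$, so $\Res(\epsilon_{ab})$ is the nonzero constant $\kappa=\Res(\epsilon)$. The residue is linear over $H^*(U(G-e))$ up to sign, so $\Res(\epsilon_{ab}\cup\eta)=\pm\kappa\,\eta|_Z$. Therefore $R^p(U(G))$ is spanned by the classes $\epsilon_{ab}\cup\eta$ together with the image of $R^p(U(G-e))$, and induction applies to the latter.

Now regard $\cA$ as the fiber of $\cY$ over $y=(1,\ldots,1)$, and consider the pullback maps
\[
R^p(U(\Gamma))\longrightarrow R^p(\cY)\longrightarrow R^p(\cY(\emptyset,[n]))\longrightarrow R^p(\cA).
\]
They preserve products of edge classes, so it is enough to show that they are surjective. The first is an isomorphism by Proposition~\ref{prop:bundle}. The second is a composite of $n$ restrictions as in \eqref{eq:step}. For each of them, the right term of \eqref{eq:Gysin} vanishes by Proposition~\ref{prop:Ybounded} and \eqref{eq:below}. The third is surjective because the isomorphism of Proposition~\ref{prop:trivial} is the identity over $y=(1,\ldots,1)$, which makes $\cA$ a retract of $\cY(\emptyset,[n])$.
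\end{proof}

\section{Examples}

\subsection{A single edge}
Let $\tB=\left[\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right]$. The equations of $\cY$ are
\[
x_1x_1'=y_1+x_2,\qquad x_2x_2'-y_2x_1=1.
\]
The first eliminates $y_1$, so $\cY\cong \mathrm{SL}_2\times\CC$. The bundle of Proposition~\ref{prop:bundle} comes from the map $\mathrm{SL}_2\to\CC^2\setminus\{0\}$ that records one column of a matrix.

\subsection{Triangles}
Take the quiver with arrows $1\to2$, $2\to3$, $1\to3$, each of multiplicity one, and add the frozen row $(0,0,1)$. This seed is acyclic and has really full rank, with $d=4$. By \cite[Section 9.3]{LS2}, we have $H^{3,(2,2)}(\cA)\cong H^1(\Gamma)\neq0$. The product $\cA^p$ therefore has dimension $4p$ and $H^{3p,(2p,2p)}(\cA^p)\ne0$. This group attains both lower bounds of Theorem~\ref{thm:main}.

\subsection{Full rank is not enough}
Let $\tB=\left[\begin{smallmatrix}0\\2\end{smallmatrix}\right]$, so that $\cA$ is given by $x_1x_1'=x_2^2+1$ with $x_2\neq0$. The divisor $Z=\{x_1=0\}$ consists of two disjoint lines, and its complement is $(\CC^*)^2$. The residue map $H^1((\CC^*)^2)\to H^0(Z)=\CC^2$ has rank one, and its cokernel injects into $H^{2,(1,1)}(\cA)$. So the bound $s\ge\frac23k$ fails. Proposition~\ref{prop:Ybounded} still holds here, but the conclusion of Proposition~\ref{prop:trivial} does not.

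\end{document}
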